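\documentclass{scrartcl}
\KOMAoptions{parskip, paper=a4, abstract=on}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, bbm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\newcommand*{\C}{\mathbb C}
\newcommand*{\one}{\mathbbm 1}
\newcommand*{\aA}{\mathcal A}
\newcommand*{\aB}{\mathcal B}
\newcommand*{\aC}{\mathcal C}
\newcommand*{\aD}{\mathcal D}
\newcommand*{\hH}{\mathfrak H}
\newcommand*{\End}{\mathcal L}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\SO}{SO}

\title{A Short Proof of the Classification of \\ Weakly Cleft Actions on C$^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
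\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Schwieger and Wagner that weakly cleft actions of a compact group on unital C$^*$-algebras are classified by factor systems. Existence and uniqueness both follow from one lemma about isometries satisfying two relations. We also exhibit a weakly cleft action that is not cleft.
\end{abstract}

\section{Introduction}

This article concerns cleft actions of a compact group $G$ on unital C$^*$-algebras. They are the noncommutative analogue of principal bundles with only trivial associated vector bundles, and they are defined by the existence of one equivariant unitary matrix for each irreducible representation. Admitting suitable isometries in place of unitaries leads to weakly cleft actions. Schwieger and Wagner \cite[Thms.~5.6 and~6.9]{SW2} proved that the equivalence classes of weakly cleft actions with fixed point algebra $\aB$ correspond bijectively to the conjugacy classes of factor systems $(\gamma,\omega)$. Here $\gamma$ is a twisted coaction on $\aB$ and $\omega$ is a 2-cocycle consisting of isometries. Our aim is a short and self-contained proof of this theorem for arbitrary $G$ and $\aB$.

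For $\aB=\C$ the classification is due to Wassermann \cite{Was} and Landstad \cite{Lan}. For a unitary cocycle the action to be constructed is the dual action on a twisted crossed product. Such crossed products were studied by Vaes and Vainerman \cite{VV} for von Neumann algebras (see also \cite[App.~A]{Mas}) and by Skalski and Zacharias \cite[Sec.~5]{SZ} for C$^*$-algebras. In \cite[Thm.~1.10]{VV} the fixed point algebra is found by removing the cocycle through stabilization and then appealing to the theory of untwisted actions. These works require the cocycle to be unitary, and the later articles \cite{SW3,SW4} require the action to be free. Neither assumption covers all weakly cleft actions, as Example~\ref{ex:sphere} and Theorem~\ref{thm:cleft} show.

We know of two proofs that allow isometric cocycles: the original one, and Neshveyev's reconstruction of an arbitrary action from its spectral functor \cite[Sec.~2]{Nes}, which extends \cite{PR}. Both define a product on an abstract direct sum of modules by decomposing tensor products of representations. One then has to prove associativity, construct an involution and verify its axioms, represent the algebra by bounded operators on a Hilbert module, and recover the given data from the completion.

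Here we work inside a C$^*$-algebra from the start, so there is no product, involution, or norm to construct. The point is that everything follows from the two relations
\begin{equation*}
	b\,s_\pi = s_\pi\,\gamma_\pi(b),
	\qquad
	s_\pi^*\,s_{\pi\otimes\rho} = s_\rho\,\omega(\pi,\rho)^*.
\end{equation*}
Equivariant isometries satisfying them, in any C$^*$-algebra containing $\aB$, span a weakly cleft system with factor system $(\gamma,\omega)$ (Lemma~\ref{lem:key}). Applied in the direct sum of two systems, this lemma produces the graph of an isomorphism between them. Applied to operators on $\hH\otimes L^2(G)$, where $\aB\subseteq\End(\hH)$, it proves existence, because there the two relations are the two axioms of a factor system. Apart from elementary C$^*$-algebra theory, we use only Schur's lemma and the Peter--Weyl theorem.

Several ingredients are borrowed. The operators in Section~\ref{sec:construction} are given by the formula of \cite[Notation~1.2]{VV}, used here with an isometry in place of a unitary. Obtaining adjoints from the invariant vector of $\pi\otimes\bar\pi$ is customary in Tannaka--Krein reconstruction (cf.\ \cite{Nes,SW2}), and our second relation is a concrete form of the axiom \cite[Def.~2.1(v)]{Nes}. Testing injectivity on fixed points is the familiar argument behind gauge-invariant uniqueness theorems (cf.\ \cite{Cun}), and comparing two representations through their direct sum is folklore. The easy passage from an action to a conjugacy class of factor systems follows \cite[Sec.~5]{SW2} and is included with proofs.

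After fixing notation in Section~\ref{sec:prelim}, we recall weakly cleft systems in Section~\ref{sec:cleft}. Section~\ref{sec:factor} contains the main lemma, the uniqueness theorem, and the characterization of cleft systems. Section~\ref{sec:construction} proves existence and concludes with the classification, Corollary~\ref{cor:main}.

\section{Preliminaries and Notations}
\label{sec:prelim}

Throughout, $G$ is a compact group with normalized Haar measure and $\aB$ is a unital C$^*$-algebra. Representations $(\pi,V_\pi)$ of $G$ are unitary and, unless stated otherwise, finite-dimensional. The conjugate of $\pi$ is written $\bar\pi$. We fix a set $\hat G$ of representatives of the irreducible representations, containing the trivial representation $1$ on $\C$.

Let $\aC$ be a unital C$^*$-algebra. We view elements of $\aC\otimes\End(V,W)$ as matrices over $\aC$. Their \emph{entries} are taken in orthonormal bases, and the span of the entries does not depend on the bases. In a product, each symbol acts on the tensor factors named by its indices and trivially on the others. For instance, $x_\pi y_\rho$ means $(x_\pi)_{12}(y_\rho)_{13}\in\aC\otimes\End(V_\pi)\otimes\End(V_\rho)$. Maps defined on $\aC$ are applied to matrices entrywise.

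A family $x_\pi\in\aC\otimes\End(V_\pi)$, indexed by all representations, is \emph{natural} if $Tx_\pi=x_\rho T$ for every intertwiner $T:V_\pi\to V_\rho$. A family given on $\hat G$ has a unique natural extension, namely
\begin{equation}
	\label{eq:ext}
	x_\pi := \sum\nolimits_i u_i\,x_{\sigma_i}\,u_i^*,
\end{equation}
where $u_i:V_{\sigma_i}\to V_\pi$ are isometric intertwiners with $\sigma_i\in\hat G$ and $\sum_i u_iu_i^*=\one$. Indeed, by Schur's lemma the blocks of an intertwiner with respect to two such decompositions are scalars between equal summands and zero otherwise. This gives both naturality and independence of the $u_i$. We always extend families in this way, one variable at a time if there are several. An identity between natural families holds everywhere once it holds on $\hat G$.

A \emph{C$^*$-dynamical system} $(\aA,G,\alpha)$ is a unital C$^*$-algebra $\aA$ with an action $\alpha$ of $G$ by $^*$-automorphisms whose orbit maps are norm continuous. The average $P_0(x):=\int_G\alpha_g(x)\,dg$ maps $\aA$ onto the fixed point algebra, and $P_0(x^*x)=0$ forces $x=0$. Two systems with fixed point algebra $\aB$ are \emph{equivalent} if there is an equivariant $^*$-isomorphism between them that is the identity on $\aB$ (see Remark~\ref{rmk:conventions}).

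\section{Cleft and Weakly Cleft C$^*$-Dynamical Systems}
\label{sec:cleft}

Let $(\aA,G,\alpha)$ be a C$^*$-dynamical system with fixed point algebra $\aB$. For a representation $\pi$ put
\begin{equation*}
	A_2(\pi) := \{x\in\aA\otimes\End(V_\pi) \mid \alpha_g(x)=\pi_g^*\,x \text{ for all } g\in G\}.
\end{equation*}
The entries of the elements of these spaces span a dense subspace of $\aA$. To see this, note that $\int_G\alpha_g(a)\otimes\pi_g\,dg\in A_2(\pi)$ for $a\in\aA$. By the Peter--Weyl theorem the closed span of the entries therefore contains $\int_G f(g)\,\alpha_g(a)\,dg$ for every $f\in C(G)$, and these elements approximate $a$.

\begin{defn}[{\cite[Sec.~4]{SW2}}]
	An isometry $s\in A_2(\pi)$ is \emph{non-degenerate} if $ss^*x=x$ for all $x\in A_2(\pi)$. The system is \emph{weakly cleft} if each $A_2(\pi)$, $\pi\in\hat G$, contains a non-degenerate isometry, and \emph{cleft} if each contains a unitary. It is \emph{free} if, for every representation $\pi$, the unit is a finite sum of products $xy^*$ with $x,y\in A_2(\pi)$.
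\end{defn}

For $x,y\in A_2(\pi)$ the matrix $x^*y$ has entries in $\aB$. Hence an isometry $s\in A_2(\pi)$ is non-degenerate if and only if
\begin{equation}
	\label{eq:nondeg}
	A_2(\pi) = s\cdot\bigl(\aB\otimes\End(V_\pi)\bigr).
\end{equation}

By a \emph{cleaving family} we mean a natural family $s$ of non-degenerate isometries $s_\pi\in A_2(\pi)$ with $s_1=\one$. Every weakly cleft system has one: choose the isometries on $\hat G$ and extend by \eqref{eq:ext}. The extension is non-degenerate because, for $x\in A_2(\pi)$ and every linear map $w:V_{\sigma_i}\to V_\pi$, we have $u_i^*xw\in A_2(\sigma_i)$ and thus $u_i^*(s_\pi s_\pi^*x-x)w=0$. By \eqref{eq:nondeg} and the density noted above, every cleaving family satisfies
\begin{equation}
	\label{eq:span}
	\aA = \overline{\operatorname{span}}\,\{\text{entries of } s_\pi b \mid \pi \text{ a representation},\ b\in\aB\}.
\end{equation}

It was left open in \cite[Sec.~4]{SW2} whether weakly cleft systems are always cleft. The following example, which the proofs do not use, shows that they are not.

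\begin{expl}
	\label{ex:sphere}
	Let $G=\SO(3)$, $K=\SO(2)$, and $\aB=\End(\ell^2)$. Let $G$ act on $\aA=C(G/K,\aB)$ by left translation. For $\pi\in\hat G$ the projection $p$ onto the $K$-fixed vectors of $V_\pi$ has rank one, and $A_2(\pi)$ consists of the functions $hK\mapsto\pi_h x$ with $x\in\End(\ell^2\otimes V_\pi)$ and $(\one\otimes p)x=x$. Since $\one\otimes p$ has infinite rank, there is an isometry $t\in\End(\ell^2\otimes V_\pi)$ with $tt^*=\one\otimes p$. Then $hK\mapsto\pi_h t$ is a non-degenerate isometry, so the system is weakly cleft. If $\dim V_\pi>1$, then $p\neq\one$ and $A_2(\pi)$ contains no unitary.
\end{expl}

\section{Factor Systems}
\label{sec:factor}

Let $s$ be a cleaving family of a weakly cleft system with fixed point algebra $\aB$. From $\alpha_g(s_\pi)=\pi_g^*s_\pi$ we see that, for $b\in\aB$,
\begin{equation*}
	b s_\pi\in A_2(\pi),
	\qquad
	s_\pi^*s_{\pi\otimes\rho}\in\End(V_\pi)\otimes A_2(\rho),
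	\qquad
	s_\pi s_\rho\in A_2(\pi\otimes\rho).
\end{equation*}
Therefore the natural families
\begin{equation}
	\label{eq:data}
	\gamma_\pi(b) := s_\pi^*\,b\,s_\pi,
	\qquad
	\omega(\pi,\rho) := s_{\pi\otimes\rho}^*\,s_\pi s_\rho
\end{equation}
have entries in $\aB$, and non-degeneracy, applied to the three elements above, gives
\begin{align}
	b\,s_\pi &= s_\pi\,\gamma_\pi(b), \tag{R1}\label{R1}\\
	s_\pi^*\,s_{\pi\otimes\rho} &= s_\rho\,\omega(\pi,\rho)^*, \tag{R2}\label{R2}\\
	s_\pi\,s_\rho &= s_{\pi\otimes\rho}\,\omega(\pi,\rho). \tag{R3}\label{R3}
\end{align}
Read entrywise, \eqref{R1} also holds when $b$ is a matrix over $\aB$ acting on other tensor factors.

\begin{defn}[{\cite[Def.~5.3]{SW2}}]
	A \emph{factor system} $(\gamma,\omega)$ for $(G,\aB)$ consists of natural families of unital $^*$-homomorphisms $\gamma_\pi:\aB\to\aB\otimes\End(V_\pi)$ and of isometries $\omega(\pi,\rho)\in\aB\otimes\End(V_\pi\otimes V_\rho)$ such that $\gamma_1=\id$, $\omega(1,1)=\one$, and
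	\begin{align}
		\label{eq:coaction}
		\gamma_{\pi\otimes\rho}(b)\,\omega(\pi,\rho) &= \omega(\pi,\rho)\,\gamma_\rho\bigl(\gamma_\pi(b)\bigr),\\
		\label{eq:cocycle}
		\omega(\pi,\rho\otimes\sigma)^*\,\omega(\pi\otimes\rho,\sigma) &= \omega(\rho,\sigma)\,\gamma_\sigma\bigl(\omega(\pi,\rho)\bigr)^*
	\end{align}
	for all $b\in\aB$ and $\pi,\rho,\sigma\in\hat G$, hence for all representations. A factor system $(\gamma',\omega')$ is \emph{conjugate} to $(\gamma,\omega)$ if there is a natural family of unitaries $v_\pi\in\aB\otimes\End(V_\pi)$ with
	\begin{equation}
		\label{eq:conj}
		\gamma'_\pi(b) = v_\pi^*\,\gamma_\pi(b)\,v_\pi,
		\qquad
		\omega'(\pi,\rho) = v_{\pi\otimes\rho}^*\,\omega(\pi,\rho)\,\gamma_\rho(v_\pi)\,v_\rho.
	\end{equation}
\end{defn}

Taking $\pi=\rho=1$ in \eqref{eq:conj} shows that necessarily $v_1=\one$.

\begin{lemma}
	\label{lem:invariant}
	For every cleaving family, \eqref{eq:data} defines a factor system. The factor systems obtained in this way from a given weakly cleft system form exactly one conjugacy class.
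\end{lemma}
\begin{proof}
	The map $\gamma_\pi$ is unital and preserves adjoints, and it is multiplicative by \eqref{R1}. By \eqref{R3}, $\omega(\pi,\rho)$ is an isometry. The normalization follows from $s_1=\one$. By \eqref{R3} and \eqref{R1}, both sides of \eqref{eq:coaction} equal $s_{\pi\otimes\rho}^*\,b\,s_\pi s_\rho$. Using \eqref{R3}, \eqref{R2}, and \eqref{R1} in this order, we get
	\begin{align*}
		\omega(\pi,\rho\otimes\sigma)^*\,\omega(\pi\otimes\rho,\sigma)
		&= s_{\rho\otimes\sigma}^*\,s_\pi^*\,s_{\pi\otimes\rho}\,s_\sigma\\
		&= s_{\rho\otimes\sigma}^*\,s_\rho\,\omega(\pi,\rho)^*\,s_\sigma
		= \omega(\rho,\sigma)\,\gamma_\sigma\bigl(\omega(\pi,\rho)\bigr)^*.
	\end{align*}

	If $v$ is a natural family of unitaries over $\aB$ with $v_1=\one$, then $(s_\pi v_\pi)_\pi$ is again a cleaving family. Since $v_\pi s_\rho=s_\rho\gamma_\rho(v_\pi)$, its factor system is \eqref{eq:conj}. Every cleaving family $t$ has this form: for $v_\pi:=s_\pi^*t_\pi$, non-degeneracy gives $s_\pi v_\pi=t_\pi$ and $t_\pi v_\pi^*=s_\pi$, so that $v_\pi$ and $v_\pi^*$ are both isometries.
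\end{proof}

The next lemma goes in the opposite direction and carries the rest of the proof.

\begin{lemma}
	\label{lem:key}
	Let $(\gamma,\omega)$ be a factor system for $(G,\aB)$. Let $\aC\supseteq\aB$ be a C$^*$-algebra with the same unit, and let $\alpha$ be an action of $G$ on $\aC$, not necessarily continuous, that fixes $\aB$ pointwise. Suppose that $s_\pi\in\aC\otimes\End(V_\pi)$ is a natural family of isometries satisfying $\alpha_g(s_\pi)=\pi_g^*s_\pi$, \eqref{R1}, and \eqref{R2}. Define $\aA\subseteq\aC$ by \eqref{eq:span}. Then $(\aA,G,\alpha)$ is a weakly cleft C$^*$-dynamical system with fixed point algebra $\aB$, and $s$ is a cleaving family with factor system $(\gamma,\omega)$.
\end{lemma}
\begin{proof}
	For $\pi=\rho=1$, relation \eqref{R2} says that $s_1=\one$. It also implies \eqref{R3}: the isometries $x:=s_\pi s_\rho$ and $y:=s_{\pi\otimes\rho}\,\omega(\pi,\rho)$ satisfy $x^*y=s_\rho^*s_\rho\,\omega(\pi,\rho)^*\omega(\pi,\rho)=\one$, whence $(x-y)^*(x-y)=0$.

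	Let $A$ be the linear span in \eqref{eq:span} before taking the closure. It contains $\aB$ and the entries of $s_\pi y$ for every matrix $y$ over $\aB$.
	\begin{enumerate}
	\item
		\emph{Products.} The product of an entry of $s_\pi b$ and an entry of $s_\rho c$, where $b,c\in\aB$, is an entry of
		\begin{equation*}
			s_\pi b\,s_\rho c = s_{\pi\otimes\rho}\,\omega(\pi,\rho)\,\gamma_\rho(b)\,c.
		\end{equation*}
		So $A$ is an algebra.
	\item
		\emph{Adjoints.} Let $R:\C\to V_\pi\otimes\bar V_\pi$ be the intertwiner $1\mapsto\sum_j e_j\otimes\bar e_j$, where $(e_j)$ is an orthonormal basis. Naturality gives $s_{\pi\otimes\bar\pi}R=Rs_1=R$, so \eqref{R2} yields
		\begin{equation}
			\label{eq:adjoint}
			s_\pi^*\,R = s_{\bar\pi}\,\omega(\pi,\bar\pi)^*\,R.
		\end{equation}
		The left side is the column $\sum_{i,j}(s_\pi^*)_{ij}\otimes e_i\otimes\bar e_j$, and the right side has entries in $A$. Thus $s_\pi^*$ has entries in $A$, and so does $(s_\pi b)^*=b^*s_\pi^*$. Hence $\aA$ is a C$^*$-algebra. As $\alpha_g(s_\pi b)=\pi_g^*s_\pi b$, it is invariant, and the action is continuous on $A$ and therefore on $\aA$.
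	\item
		\emph{Non-degeneracy.} The contraction $Q(x):=\int_G\pi_g\,\alpha_g(x)\,dg$ on $\aA\otimes\End(V_\pi)$ fixes $A_2(\pi)$ pointwise. Its domain is the closed span of the elements $Ts_\rho y$, where $\rho$ is a representation, $T\in\End(V_\rho,V_\pi)$, and $y\in\aB\otimes\End(V_\pi,V_\rho)$, as one sees by using matrix units. The average $T':=\int_G\pi_gT\rho_g^*\,dg$ is an intertwiner, so
		\begin{equation*}
			Q(Ts_\rho y) = T's_\rho\,y = s_\pi\,T'y.
		\end{equation*}
		Consequently $A_2(\pi)$ is contained in $s_\pi\cdot(\aB\otimes\End(V_\pi))$, which is closed because $s_\pi$ is an isometry. The reverse inclusion is clear.
	\end{enumerate}
	For $\pi=1$ the last step shows that the fixed point algebra is $\aB$. For general $\pi$ it is then condition \eqref{eq:nondeg}, so $s$ is a cleaving family. Finally, \eqref{R1} and \eqref{R3} imply \eqref{eq:data}.
\end{proof}

\begin{thm}
	\label{thm:unique}
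	Let $(\aA,G,\alpha)$ and $(\aA',G,\alpha')$ be weakly cleft with fixed point algebra $\aB$, and choose a factor system for each. The following are equivalent:
	\begin{enumerate}[label=\textnormal{(\alph*)}]
	\item The two dynamical systems are equivalent.
	\item The two factor systems are conjugate.
	\end{enumerate}
\end{thm}
\begin{proof}
	An equivalence maps a cleaving family to a cleaving family with the same factor system. So (a) implies (b) by Lemma~\ref{lem:invariant}.

	Assume (b). By the same lemma there are cleaving families $s$ of $\aA$ and $s'$ of $\aA'$ with equal factor systems. Apply Lemma~\ref{lem:key} to the isometries $s_\pi\oplus s'_\pi$ over $\aA\oplus\aA'$, with the action $\alpha\oplus\alpha'$ and with $\aB$ embedded diagonally. We obtain an invariant C$^*$-subalgebra $\aD\subseteq\aA\oplus\aA'$ whose fixed points are the elements $b\oplus b$, $b\in\aB$.

	The coordinate projection $q:\aD\to\aA$ is an equivariant $^*$-homomorphism. Its range is closed, so it is surjective by \eqref{eq:span}. If $q(x)=0$, write $P_0(x^*x)=b\oplus b$. Then $b=q(P_0(x^*x))=P_0(q(x^*x))=0$, and hence $x=0$. Thus $q$ is an isomorphism. The same holds for $q':\aD\to\aA'$, and $q'\circ q^{-1}$ is an equivalence.
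\end{proof}

\begin{rmk}
	\label{rmk:conventions}
	We have made explicit two conventions that the statements in \cite{SW2} need.
	\begin{enumerate}
	\item
		The condition $\gamma_1=\id$ holds for the factor system of every action. It appears in \cite[Rem.~5.4]{SW2} as a consequence of the other axioms, but it has to be imposed: for trivial $G$, any idempotent unital $^*$-endomorphism $\gamma_1$ satisfies them.
	\item
		Equivalences must fix $\aB$, as they do in the proof of \cite[Thm.~5.6]{SW2}. An arbitrary equivariant isomorphism restricts to an automorphism $\theta$ of $\aB$. Embedding $\aB$ into $\aA$ by $\theta^{-1}$, Theorem~\ref{thm:unique} covers this case too: systems with factor systems $(\gamma,\omega)$ and $(\gamma',\omega')$ are equivariantly isomorphic if and only if $(\gamma',\omega')$ is conjugate to $(\theta\circ\gamma\circ\theta^{-1},\theta(\omega))$ for some $\theta$.
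	\end{enumerate}
\end{rmk}

Equation~\eqref{eq:adjoint} also gives the description of cleft systems in \cite[Thm.~5.8]{SW2}.

\begin{thm}
	\label{thm:cleft}
	Let $s$ be a cleaving family of a weakly cleft system, with factor system $(\gamma,\omega)$. The following are equivalent:
	\begin{enumerate}[label=\textnormal{(\alph*)}]
	\item The system is cleft.
	\item The system is free.
	\item All $\omega(\pi,\rho)$ are unitary.
	\end{enumerate}
\end{thm}
\begin{proof}
	All three statements hold if $s_\pi$ is unitary for every $\pi\in\hat G$. Conversely, let $\pi\in\hat G$. Under (a) or (b) we can write $\one=\sum_i x_iy_i^*$ with $x_i,y_i\in A_2(\pi)$, and non-degeneracy gives $s_\pi s_\pi^*=\one$. Under (c), Equations~\eqref{eq:adjoint} and \eqref{R3} give
	\begin{equation*}
		s_\pi s_\pi^*\,R = s_{\pi\otimes\bar\pi}\,\omega(\pi,\bar\pi)\,\omega(\pi,\bar\pi)^*\,R = R,
	\end{equation*}
	and comparing entries again shows $s_\pi s_\pi^*=\one$.
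\end{proof}

\section{Construction of Weakly Cleft Systems}
\label{sec:construction}

It remains to realize a given factor system $(\gamma,\omega)$. By Lemma~\ref{lem:key} we only have to write down suitable isometries. Represent $\aB$ faithfully and unitally on a Hilbert space $\hH$. Let $\lambda$ and $r$ be the left and right regular representations on $L^2(G)$, that is, $(\lambda_gf)(h)=f(g^{-1}h)$ and $(r_gf)(h)=f(hg)$.

Every strongly continuous unitary representation of $G$ is a direct sum of irreducible ones. So \eqref{eq:ext}, read as a strongly convergent sum, extends a bounded natural family of operators to all of them. By the same use of Schur's lemma, the extension is natural for all bounded intertwiners. In particular, we obtain a unital $^*$-homomorphism
\begin{equation*}
	\gamma_\lambda:\aB\to\aC:=\End\bigl(\hH\otimes L^2(G)\bigr)
\end{equation*}
and isometries $\omega(\pi,\lambda)$ on $\hH\otimes V_\pi\otimes L^2(G)$. Equation~\eqref{eq:coaction} holds for $\rho=\lambda$ and \eqref{eq:cocycle} holds for $\sigma=\lambda$, since they are the direct sums of the corresponding equations for the irreducible summands of $\lambda$.

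For a representation $\pi$ define a unitary $W_\pi$ on $V_\pi\otimes L^2(G)=L^2(G,V_\pi)$ by $(W_\pi f)(h):=\pi_h^*f(h)$. This family is natural, and evaluation at $h\in G$ shows
\begin{equation}
	\label{eq:W}
	W_{\pi\otimes\rho}=W_\pi W_\rho,
	\qquad
	r_gW_\pi r_g^*=\pi_g^*W_\pi,
	\qquad
	W_\pi(\pi_g\otimes\lambda_g)=(\one\otimes\lambda_g)W_\pi.
\end{equation}
The last identity is Fell's absorption principle: $W_\pi$ intertwines $\pi\otimes\lambda$ with a multiple of $\lambda$. Every bounded natural family $x$ therefore satisfies
\begin{equation}
	\label{eq:absorb}
	x_\lambda\,W_\pi = W_\pi\,x_{\pi\otimes\lambda}.
\end{equation}
Let $G$ act on $\aC$ by $\alpha_g(x):=r_g\,x\,r_g^*$, and put
\begin{equation*}
	s_\pi := W_\pi\,\omega(\pi,\lambda)\in\aC\otimes\End(V_\pi).
\end{equation*}

\begin{thm}
	\label{thm:exist}
	Let $\aA\subseteq\aC$ be the closed span of the entries of the matrices $s_\pi\gamma_\lambda(b)$, for all representations $\pi$ and all $b\in\aB$. Then $(\aA,G,\alpha)$ is a weakly cleft C$^*$-dynamical system. The map $\gamma_\lambda$ identifies $\aB$ with its fixed point algebra, and $(\gamma,\omega)$ is one of its factor systems.
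\end{thm}
\begin{proof}
	The map $\gamma_\lambda$ is injective, because $\lambda$ contains the trivial representation and $\gamma_1=\id$. The $s_\pi$ form a natural family of isometries. Each $r_g$ intertwines $\lambda$ with itself and hence commutes with $\gamma_\lambda(b)$ and $\omega(\pi,\lambda)$. So $\alpha$ fixes $\gamma_\lambda(\aB)$ pointwise, and $\alpha_g(s_\pi)=\pi_g^*s_\pi$ by \eqref{eq:W}.

	Equation~\eqref{eq:absorb} for the family $\sigma\mapsto\gamma_\sigma(b)$, followed by \eqref{eq:coaction}, gives
	\begin{equation*}
		\gamma_\lambda(b)\,s_\pi
		= W_\pi\,\gamma_{\pi\otimes\lambda}(b)\,\omega(\pi,\lambda)
		= s_\pi\,\gamma_\lambda\bigl(\gamma_\pi(b)\bigr).
	\end{equation*}
	Using $W_\pi^*W_{\pi\otimes\rho}=W_\rho$, then \eqref{eq:absorb} for the family $\sigma\mapsto\omega(\pi,\sigma)^*$, and then \eqref{eq:cocycle}, we obtain
	\begin{align*}
		s_\pi^*\,s_{\pi\otimes\rho}
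		&= \omega(\pi,\lambda)^*\,W_\rho\,\omega(\pi\otimes\rho,\lambda)\\
		&= W_\rho\,\omega(\pi,\rho\otimes\lambda)^*\,\omega(\pi\otimes\rho,\lambda)
		= s_\rho\,\gamma_\lambda\bigl(\omega(\pi,\rho)\bigr)^*.
	\end{align*}
	With $\aB$ embedded in $\aC$ by $\gamma_\lambda$, these are the relations \eqref{R1} and \eqref{R2}. The theorem now follows from Lemma~\ref{lem:key}.
\end{proof}

Lemma~\ref{lem:invariant} and Theorems~\ref{thm:unique}, \ref{thm:cleft}, and~\ref{thm:exist} together give the classification.

\begin{cor}[Schwieger--Wagner]
	\label{cor:main}
	Let $G$ be a compact group and $\aB$ a unital C$^*$-algebra. Formula~\eqref{eq:data} induces a bijection from the equivalence classes of weakly cleft C$^*$-dynamical systems $(\aA,G,\alpha)$ with fixed point algebra $\aB$ onto the conjugacy classes of factor systems for $(G,\aB)$. The cleft systems correspond to the factor systems with unitary~$\omega$.
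\end{cor}

\end{document}
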